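\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{construction}{Construction}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def \vc {\mathbf c}
\def \vu {\mathbf u}
\def \vv {\mathbf v}
\def \vx {\mathbf x}
\def \vy {\mathbf y}
\def \vz {\mathbf z}

\def \RR {\mathbb R}
\def \FF {\mathbb F}

\begin{document}

\title{A Greedy Proof of the Selective Balancing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Blokhuis and Chen showed that it takes asymptotically $\frac12 n \log_2 n$
	unit vectors in $\RR^n$ to force a non-empty signed subsum of norm less than
	$1$.  We give a short proof.  The upper bound is a comparison of volumes of
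	balls, and the lower bound is attained by choosing vectors greedily.
\end{abstract}

\maketitle

Let $U$ be a finite set of unit vectors in the Euclidean space $\RR^n$.  A
\emph{signed subsum} of $U$ is a sum $\sum_{\vu \in U} \varepsilon_\vu \vu$
whose coefficients lie in $\{-1,0,1\}$ and are not all zero.  Following Blokhuis
and Chen~\cite{BC}, we call $U$ \emph{selectively balancing} if one of its
signed subsums has norm less than $1$.

Balancing with coefficients $\pm1$ has a long history; see for
instance~\cite{BG,Sp}.  Once zero is allowed, the question is closer to the
distinct subset sums problem of Erd\H{o}s~\cite{Er}: a set fails to be
selectively balancing exactly when the sums of its subsets are at mutual
distance at least $1$.

Write $\sigma(n)$ for the least size that forces a set of unit vectors in
$\RR^n$ to be selectively balancing.  The property passes to supersets, so
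$\sigma(n)-1$ is the largest size of a set without it.  We reprove the main
result of~\cite{BC}.

\begin{theorem}[Blokhuis and Chen]
	As $n \to \infty$,
	\[
		\sigma(n) \sim \frac12 n \log_2 n.
	\]
\end{theorem}

\begin{remark}
	The only earlier proof that we know is the one in~\cite{BC}.  For the upper
	bound, it covers a zonotope by cubes and estimates their number through a
	dissection into parallelepipeds.  We use instead the second moment argument
	of Erd\H{o}s and Moser; see~\cite{Er} and~\cite[\S 4.6]{AS}, and~\cite{CDD}
	for integer vectors.

	For the lower bound, we owe two ideas to~\cite{BC}: to use vectors with $4^i$
	entries equal to $2^{-i}$, and to separate different values of $i$ by parity.
	There, the supports are translates of sets of lattice points on a sphere,
	placed in an auxiliary grid of growing dimension.  This calls for a convexity
	lemma, a sphere with many lattice points, a choice of parameters that makes
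	the boundary of the grid negligible, and a passage from special $n$ to all
	$n$.  None of these steps is needed here.  We accept every such vector that
	does no harm, and a count of cosets shows that many are accepted.
\end{remark}

From now on $n \ge 2$ and $\log = \log_2$.  A \emph{word} is a vector $\vx \in
\{0,1\}^n$, and its \emph{weight} $|\vx|$ is its number of ones.  We regard
words also as elements of $\FF_2^n$.

Propositions~\ref{prop:upper} and~\ref{prop:lower} together give the theorem.

\begin{proposition}\label{prop:upper}
	If $c > 1/2$, then $\sigma(n) \le c n \log n$ for all large $n$.
\end{proposition}

\begin{proof}
	Suppose that $\{\vu_1, \dots, \vu_m\} \subset \RR^n$ is not selectively
	balancing.  Any two of the $2^m$ sums $\pm\vu_1 \pm \dots \pm \vu_m$ differ
	by twice a signed subsum, so the open unit balls centered at them are
	disjoint.  The squared norms of these sums have average $m$, because the
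	cross terms cancel.  Hence at least half of the sums have norm at most
	$\sqrt{2m}$, and their balls lie in the ball of radius $1+\sqrt{2m}$ about
	the origin.  Comparing volumes,
	\begin{equation}\label{eq:volume}
		2^{m-1} \le \bigl(1+\sqrt{2m}\bigr)^n.
	\end{equation}
	For $m = \lfloor c n \log n \rfloor$, the logarithms of the two sides are
	$(c+o(1))\, n \log n$ and $(\frac12+o(1))\, n \log n$.  So no such set of
	this size exists when $n$ is large.
\end{proof}

The idea of the lower bound can already be seen in dimension five.

\begin{example}
	The five standard basis vectors together with $\frac12(1,1,1,1,0)$ are not
	selectively balancing: a signed subsum either is a non-zero integer vector or
	has four coordinates in $\frac12+\mathbb Z$.  We cannot add
	$\frac12(0,1,1,1,1)$ to this set, because
	\[
		\tfrac12(0,1,1,1,1) - \tfrac12(1,1,1,1,0) = \tfrac12(-1,0,0,0,1)
	\]
	is too short.  Doubled and read modulo $2$, this relation becomes $01111 +
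	11110 = 10001$.  Thus the accepted word can be used to lower the weight of
	the rejected one.
\end{example}

It takes many words to lower the weight of every word of a given weight.

\begin{lemma}
	Let $1 \le w \le n$ be an integer and $C$ a subspace of $\FF_2^n$.  Suppose
	that for every word $\vx$ of weight $w$ there is $\vc \in C$ with $|\vx+\vc|
	< w$.  Then $\dim C \ge n - w \log n$.
\end{lemma}

\begin{proof}
	A word $\vy$ of weight at least $w$ splits as $\vx+\vz$ with $|\vx| = w$ and
	$|\vz| = |\vy|-w$.  With $\vc$ as in the hypothesis, $|\vy+\vc| \le
	|\vx+\vc| + |\vz| < |\vy|$.  So in each coset of $C$, a word of least weight
	has weight less than $w$.  Counting cosets,
	\begin{equation}\label{eq:cosets}
		2^{\,n-\dim C} \le \sum_{j=0}^{w-1} \binom nj
		\le \sum_{j=0}^{w-1} n^j \le n^w,
	\end{equation}
	and we take logarithms.
\end{proof}

\begin{construction}
	Start with $U = \emptyset$ and proceed in rounds $i = 0, 1, 2, \dots$, as
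	long as $4^i \le n$.  In round $i$, go through the words $\vx$ of weight
	$4^i$ in any order.  \emph{Reject} $\vx$ if $U \cup \{2^{-i}\vx\}$ is
	selectively balancing; otherwise \emph{accept} $\vx$ and add the unit vector
	$2^{-i}\vx$ to $U$.  By this rule, $U$ is never selectively balancing.

	We claim that round $i$ adds at least $n - 4^i \log n$ vectors.  It suffices
	to check the hypothesis of the lemma for $w = 4^i$ and the subspace $C
	\subseteq \FF_2^n$ spanned by the words accepted in this round.

	If $\vx$ was accepted, take $\vc = \vx$.  If $\vx$ was rejected, then at that
	moment $U \cup \{2^{-i}\vx\}$ had a signed subsum $\vv$ with $\|\vv\| < 1$.
	Since $U$ had none, the coefficient of $2^{-i}\vx$ in $\vv$ is $\pm1$.  Now
	$2^i\vv$ is an integer vector of squared norm less than $w$, so it has fewer
	than $w$ odd entries.  The vectors from earlier rounds contribute only even
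	entries to $2^i\vv$, so $2^i\vv \equiv \vx+\vc \pmod 2$ for some $\vc \in C$.
	Hence $|\vx+\vc| < w$, and the claim follows.
\end{construction}

It remains to add up the rounds.

\begin{proposition}\label{prop:lower}
	For every $n \ge 2$, we have $\sigma(n) > \frac12 n (\log n - \log\log n) -
	\frac43 n$.
\end{proposition}

\begin{proof}
	Let $k$ be the least integer with $4^k > n/\log n$.  Then $k > \frac12(\log n
	- \log\log n)$ and $4^{k-1} \log n \le n$.  The first $k$ rounds give
	\[
		\sigma(n) > |U| \ge \sum_{i=0}^{k-1} (n - 4^i \log n)
		\ge kn - \tfrac43 n. \qedhere
	\]
\end{proof}

\begin{remark}
	The count~\eqref{eq:cosets} is the one behind the Gilbert--Varshamov
	bound~\cite{Gi,Va}.  The need for vectors of norm exactly $1$ restricts us to
	generators of weight exactly $w$.  That such a restriction is harmless for
	linear codes is known from work of Simonis~\cite{Si}.  Stacking binary codes
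	of minimum distances $1, 4, 16, \dots$ is also a classical way to build
	sphere packings, as in Constructions~C and~D of~\cite{LS,BS}.  The proof
	above invokes none of these results.
\end{remark}

\begin{remark}
	With slightly more arithmetic, the same arguments sharpen the theorem to
	\[
		\tfrac12 n \log n - 3n < \sigma(n)
		\le \tfrac12 n \log n + \tfrac12 n \log\log n + O(n).
	\]
	For the upper bound, take logarithms in~\eqref{eq:volume} with $m =
	\sigma(n)-1 = O(n \log n)$.  For the lower bound, use the standard estimate
	$\sum_{j \le w} \binom nj \le (en/w)^w$ in~\eqref{eq:cosets}.  The round of
	weight $w$ then adds at least $n - w \log(en/w)$ vectors.  There are more
	than $\frac12 \log n$ rounds in all, and their weights, from the last to the
	first, are at most $n, n/4, n/16, \dots$.  Since $w \log(en/w)$ increases on
	$(0,n]$, the subtracted terms total at most
	\[
		n \sum_{j \ge 0} 4^{-j} (\log e + 2j)
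		= \bigl(\tfrac43 \log e + \tfrac89\bigr) n < 3n.
	\]
\end{remark}

\end{document}
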